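\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,booktabs,paralist,tikz}
\usepackage[margin=2.56cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Bijection between Triangle-Free\\
Rectangle Arrangements and 4-Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contact arrangements of axis-aligned rectangles whose contact graph is a maximal triangle-free plane graph.
Klawitter, N\"ollenburg and Ueckerdt proved that these arrangements, up to combinatorial equivalence, correspond bijectively to the $4$-orientations and to the corner-edge-labelings of an associated multigraph.
We give a short, self-contained proof, which reads a $4$-orientation as a list of angles.
One application of Euler's formula then yields the directions of all sides and the existence of coordinates, and a winding number count rules out overlaps.
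The proof retains the linear running time and the $2n\times 2n$ grid of the original construction.
\end{abstract}

\section{Introduction}

A contact arrangement of rectangles can be described at two levels.
Geometrically, it is a list of coordinates.
Combinatorially, it is a record of which rectangles touch and how.
For triangles, de Fraysseix, Ossona de Mendez and Rosenstiehl~\cite{FOR} related such records to Schnyder realizers~\cite{Sch}.
Klawitter, N\"ollenburg and Ueckerdt~\cite{KNU} found the counterpart for rectangles with a maximal triangle-free contact graph $G$.
Their main theorem says that the combinatorial arrangements of $G$ are encoded by the \emph{$4$-orientations} of a multigraph $\bar G$, and equally by certain colored $4$-orientations, the \emph{corner-edge-labelings}.

The proof in~\cite{KNU} has two substantial parts.
To color an orientation, it enlarges the graph, defines successor paths, classifies the sixteen ways in which such a path can pass a vertex, and analyzes how two paths can meet.
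To realize a coloring, it sets up a table of constraints, passes to a second system with a planar constraint graph, and excludes cycles in that graph by a minimal counterexample.

In this paper both parts are replaced by one count.
A $4$-orientation tells us in advance what plane graph the rectangle boundaries will form and what every angle of this graph will be.
By Euler's formula, every cycle of the graph makes one full turn.
Read modulo a full turn, this says that the edges can be given consistent directions.
Since the total turn is also nonzero, every cycle uses all four directions, and so coordinates exist.
Finally, \emph{every} choice of coordinates that respects the directions is free of overlaps.
The admissible choices form a convex set, so we also obtain the continuous deformation between any two arrangements with the same orientation.
The colors are simply read off from the rectangles.

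\paragraph{Related Work.}
The theorem and its three structures are due to~\cite{KNU}, whose proof is the only earlier one we know.
Lemma~\ref{lem:induce} below is essentially their first step, and our Lemma~\ref{lem:turn} takes the place of their count of edges pointing into a cycle.

Our tools come from orthogonal graph drawing.
Describing a drawing by its angles goes back to Vijayan and Wigderson~\cite{VW} and Tamassia~\cite{Tam}.
Once the angles of Sec.~\ref{sec:angles} are in place, the existence of a crossing-free drawing is a special case of their results; we prove what we need directly and do not invoke them.
Contracting parallel edges and sorting topologically is a standard compaction method~\cite{DETT}, and the criterion that every cycle use all four directions is stated by Andreola et al.~\cite{And}.
Face shapes for which planarity is easy to enforce were studied by Bridgeman et al.~\cite{Bri}.
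Summing winding numbers is familiar from proofs of Tutte's embedding theorem~\cite{GGT}.
Skeleton graphs have been used for pentagon contacts~\cite{FSS}, and linear interpolation for rectangular duals~\cite{Cha}.
Our contribution is to recognize $4$-orientations as angle assignments and to derive the whole bijection from this.

\section{Preliminaries}

All rectangles are closed and axis-aligned.
A \emph{contact arrangement} is a finite family of rectangles with disjoint interiors.
As in~\cite{KNU}, contacts are non-degenerate: two rectangles that meet share a segment, and each end of this segment is a corner of exactly one of the two.
The \emph{type} of the contact records which sides touch and which two corners these are.
Two arrangements are \emph{equivalent} if a continuous deformation through arrangements takes one to the other without creating, destroying or changing the type of any contact.
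The equivalence classes are the \emph{combinatorial arrangements}.

The \emph{contact graph} joins two rectangles when they meet.
If it is triangle-free, then no point lies in three rectangles.
A corner that lies on no other rectangle is \emph{free}, and a bounded component of the complement of the rectangles is a \emph{hole}.

\section{Statement of Results}

An \emph{MTP-graph} is a plane graph $G=(V,E)$ that is maximal triangle-free and whose outer face is a $4$-cycle $v_0v_1v_2v_3$, listed counterclockwise.
Its inner faces are bounded by $4$-cycles and $5$-cycles.%
\footnote{By maximality, vertices on a common face have distance at most $2$.
If a face visited a vertex $v$ twice, all its other vertices would therefore be adjacent to $v$, and $G$ would be a star.
So faces are cycles.
They have no chord $xy$, since the successors of $x$ and $y$ on the cycle would have distance at least $3$.
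On a face $u_1u_2\dots u_k$ with $k\ge6$, the pairs $u_1,u_4$ and $u_2,u_5$ would thus have common neighbors off the face.
These coincide by planarity, which gives a triangle on $u_1u_2$.}
An \emph{arrangement of $G$} is a contact arrangement $\{R(v)\mid v\in V\}$ that has contact graph $G$, induces the given embedding, and in which each $R(v_i)$ has two free corners on the unbounded region.
The following notions are from~\cite{KNU}.
Colors and indices are taken modulo $4$.

\medskip
\begin{compactdesc}
\item[Closure.]
To obtain $\bar G$, double each edge of $G$ into an \emph{edge pair}, which bounds a $2$-gon.
Put a vertex $f$ into each inner face $f$ and join it by a \emph{loose edge} to each vertex of that face.
Attach to each $v_i$ two half-edges in the outer face.
\item[$4$-orientation.]
This is an orientation of $\bar G$, with the half-edges directed outward, in which all outdegrees are $4$.
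\item[Corner-edge-labeling.]
This is a $4$-orientation in which the edges leaving vertices of $G$ are colored so that at each $v\in V$:
\begin{compactenum}[(i)]
\item the outgoing edges have colors $0,1,2,3$ in counterclockwise order;
\item every colored edge entering $v$ in \emph{wedge $i$}, the sector from the outgoing edge of color $i$ counterclockwise to that of color $i+1$, has color $i+2$ or $i+3$.
\end{compactenum}
\end{compactdesc}
\medskip

Rotating an arrangement by a right angle, or adding a constant to all colors, does not affect the orientation.
We remove this fourfold symmetry, as is implicit in~\cite{KNU}, by requiring that the two outer free corners of $R(v_0)$ be its top corners and that the half-edges at $v_0$ have colors $0$ and $1$.

\begin{theorem}[\cite{KNU}]\label{thm:main}
For every MTP-graph $G$ there are bijections between
\begin{compactitem}
\item the combinatorial arrangements of $G$,
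\item the corner-edge-labelings of $\bar G$, and
\item the $4$-orientations of $\bar G$.
\end{compactitem}
If $G$ has $n$ vertices, then from a $4$-orientation one can compute in $O(n)$ time a corresponding arrangement with all corners in $\{1,\dots,2n\}^2$.
\end{theorem}

This is the main theorem, and Sec.~\ref{sec:main} proves it using nothing beyond Euler's formula and elementary plane topology.
As a supplement, Sec.~\ref{sec:exist} gives a counting proof that the three sets are nonempty.

\begin{theorem}[\cite{KNU}]\label{thm:exist}
Every MTP-graph has an arrangement.
\end{theorem}

\section{Arrangements, Labelings and Angles -- Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Fix an MTP-graph $G=(V,E)$ with $n$ vertices.
We proceed in three steps.

\medskip
\begin{compactitem}
\item An arrangement gives a labeling, and a labeling is determined by its orientation (Lemmas~\ref{lem:induce} and~\ref{lem:forget}).
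\item A $4$-orientation gives a plane graph with angles in which each cycle turns once (Lemma~\ref{lem:turn}).
\item This graph has a drawing, and each of its drawings is an arrangement of $G$ (Lemmas~\ref{lem:draw} and~\ref{lem:tile}).
\end{compactitem}

\subsection{From arrangements to labelings and $4$-orientations.}

\begin{lemma}\label{lem:induce}
An arrangement of $G$ induces a corner-edge-labeling of $\bar G$, and equivalent arrangements induce the same one.
\end{lemma}

\begin{proof}
The two ends of the segment $R(u)\cap R(v)$ correspond to the two edges of the pair $uv$.
Direct each of these edges away from the vertex whose rectangle has a corner at that end.
The hole of an inner $k$-face $f$ is a simple axis-parallel polygon.
Its convex corners are $k$ ends of contacts, and its reflex corners are free corners of rectangles.
Such a polygon has four more convex than reflex corners, so there are $k-4\le1$ free corners.
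If there is one, on $R(v)$ say, direct the loose edge $vf$ towards $f$.
Direct the other four loose edges away from $f$.
The half-edges correspond to the free corners on the unbounded region.

The edges leaving $v\in V$ now correspond, in cyclic order, to the corners of $R(v)$.
Color them $0,1,2,3$ for top right, top left, bottom left and bottom right.
Then (i) holds.
Rule (ii) holds because only bottom corners of other rectangles can lie on the top side of $R(v)$, and likewise for the other sides.
Finally, a deformation that preserves contact types keeps each corner on the same neighbor, or free and on the same region of the complement, so it preserves the labeling.
\end{proof}

\begin{lemma}\label{lem:forget}
Two corner-edge-labelings with the same orientation are equal.
\end{lemma}

\begin{proof}
Let the $2$-gon of an edge $uv$ lie in wedge $i$ at $u$ and in wedge $j$ at $v$.
Let $e$ be the edge of the pair that precedes the $2$-gon counterclockwise around $u$, and hence follows it around $v$.
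If $e$ leaves $u$, it has color $i$, and (ii) gives $i\in\{j+2,j+3\}$.
If $e$ leaves $v$, it has color $j+1$, and (ii) gives $j+1\in\{i+2,i+3\}$.
Either way $j-i\in\{1,2\}$.
By symmetry $i-j\in\{1,2\}$, so $j=i+2$.
Hence the colors at $u$ determine those at $v$.
The colors at $v_0$ are prescribed, and $G$ is connected.
\end{proof}

\subsection{From $4$-orientations to angles.}
\label{sec:angles}

Fix a $4$-orientation of $\bar G$.
Thicken each $v\in V$ to a closed topological disc $D(v)$, whose boundary meets each edge of $\bar G$ at $v$ once.
Do this so that the discs of adjacent vertices share one boundary arc, which crosses their $2$-gon from one edge of the pair to the other, and so that the discs are otherwise disjoint.
Each inner face $f$ leaves a hole, whose closure is a disc $D(f)$.

For each edge directed out of a vertex $v\in V$, put a \emph{node} where it meets the boundary of $D(v)$.
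In particular, the ends of all shared arcs are nodes; we call them \emph{junctions}.
The outer boundary of the union of the discs carries, counterclockwise, nodes $a_0,b_0,t_0,\dots,a_3,b_3,t_3$, where $a_i,b_i$ lie on the half-edges at $v_i$ and $t_i$ is a junction.
Join $b_i$ to $a_{i+1}$ by a path through a new node $z_i$, enclosing a face $b_iz_ia_{i+1}t_i$, which we call a \emph{notch}.
The disc boundaries and these four paths form a connected plane graph $H$ on $4n+4$ nodes, the \emph{skeleton}; see Fig.~\ref{fig:skeleton}.
We assign \emph{angles} to $H$, measured in right angles, as follows.

\begin{center}
\begin{tabular}{ll}
\toprule
node & angles\\
\midrule
junction on an edge from $u$ to $v$ & $1$ in $D(u)$, \ $2$ in $D(v)$, \ $1$ in the third face\\
node on a loose edge from $v$ to $f$ & $1$ in $D(v)$, \ $3$ in $D(f)$\\
$a_i$ or $b_i$ & $1$ in $D(v_i)$, \ $1$ in the notch, \ $2$ in the outer face\\
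$z_i$ & $1$ in the notch, \ $3$ in the outer face\\
\bottomrule
\end{tabular}
\end{center}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[dashed] (0,0) rectangle (10,7);
\draw[fill=black!15] (1,6) rectangle (9,7);
\draw[fill=black!15] (0,1) rectangle (2,6);
\draw[fill=black!15] (1,0) rectangle (9,1);
\draw[fill=black!15] (8,1) rectangle (10,6);
\draw[fill=black!15] (3.5,3.5) rectangle (5.5,6);
\draw[fill=black!15] (4.5,1) rectangle (6.5,3.5);
\foreach \x/\y in {1/6,2/6,3.5/6,5.5/6,8/6,9/6,1/1,2/1,4.5/1,6.5/1,8/1,9/1,4.5/3.5,5.5/3.5}
  {\fill (\x,\y) circle (0.12);}
\foreach \x/\y in {9/7,1/7,0/6,0/1,1/0,9/0,10/1,10/6,0/0,0/7,10/0,10/7,3.5/3.5,6.5/3.5}
  {\draw[fill=white] (\x,\y) circle (0.12);}
\node at (5,6.5) {$v_0$}; \node at (1,3.5) {$v_1$};
\node at (5,0.5) {$v_2$}; \node at (9,3.5) {$v_3$};
\node[above] at (9,7) {$a_0$}; \node[above] at (1,7) {$b_0$};
\node[above left] at (0,7) {$z_0$}; \node[left] at (0,6) {$a_1$};
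\node[below] at (1,6) {$t_0$};
\end{tikzpicture}
\caption{A drawing of the skeleton for an MTP-graph with two $5$-faces.
The discs $D(v)$ are gray, junctions are black, and dashed paths close the notches.}
\label{fig:skeleton}
\end{figure}

Each $D(v)$ has one angle $1$ for each of the four edges leaving $v$.
For a $k$-face $f$, the disc $D(f)$ has $k$ junctions, and it has $k-4$ further nodes because $f$ has indegree $k-4$.
So every face of $H$ is bounded by a cycle, and:

\medskip
\begin{compactenum}[(A)]
\item The angles at each node sum to $4$.
\item Each inner face either has four angles $1$ and all others $2$, or is a hexagon with five angles $1$ and one angle $3$.
In both cases a face of length $\ell$ has angle sum $2\ell-4$.
\end{compactenum}
\medskip

The \emph{turn} of a path or cycle at a node is $2$ minus the sum of the angles on its left.
By (A) it lies in $\{-1,0,1\}$ and changes sign when the direction of travel is reversed.

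\begin{lemma}\label{lem:turn}
The turns along any counterclockwise cycle of $H$ sum to $4$.
\end{lemma}

\begin{proof}
Let the cycle have length $k$ and total turn $T$, and let the closed disc it bounds contain $\nu$ nodes, $\varepsilon$ edges and $\varphi$ faces.
Add up the angles in this disc, first by faces using (B) and then by nodes using (A):
\[
2(2\varepsilon-k)-4\varphi \;=\; 4(\nu-k)+(2k-T).
\]
Hence $T=4(\nu-\varepsilon+\varphi)=4$ by Euler's formula.
\end{proof}

\subsection{From angles to arrangements.}

We give each edge of $H$, traversed either way, one of the \emph{directions} east, north, west and south, in accordance with the angles.
By (A), the direction of one edge at a node determines those of the others consistently.
Let the edge from $a_0$ to $b_0$ point west, and propagate along a spanning tree.
An edge outside the tree receives a direction from each of its ends.
The two are compatible, because the total turn of its fundamental cycle is a multiple of $4$.

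A \emph{drawing} of $H$ places the nodes in the plane so that each edge becomes a segment of positive length with its assigned direction.
The definition does not forbid crossings or overlaps.

\begin{lemma}\label{lem:draw}
The skeleton has a drawing with all nodes in $\{1,\dots,2n\}^2$.
\end{lemma}

\begin{proof}
Contract the vertical edges and orient the horizontal ones eastward.
A directed cycle or loop in the resulting digraph would expand to a cycle of $H$ that never goes west.
Encode south, east and north as $-1,0,1$.
Each turn of this cycle lies in $\{-1,0,1\}$ and therefore equals the difference of two consecutive codes.
So the turns sum to $0$, contrary to Lemma~\ref{lem:turn}.

Thus the digraph is acyclic.
Number its vertices $1,2,\dots$ in topological order and use the numbers as $x$-coordinates.
Each of its vertices contains one of the two vertical sides of some $D(v)$, so there are at most $2n$ of them.
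The $y$-coordinates are found in the same way.
\end{proof}

\begin{lemma}\label{lem:tile}
In every drawing of $H$, the boundaries of the discs $D(v)$ enclose rectangles $R(v)$ that form an arrangement of $G$ inducing the given $4$-orientation.
\end{lemma}

\begin{proof}
A closed axis-parallel polygon with four left turns and no right turn is a rectangle.
One with five left turns and one right turn is an L-shape: up to rotation its sides go east, north, west, north, west, south, and since it closes up, the two west sides add up to the east side and the two north sides add up to the south side.
So by (B) the boundary of each inner face is drawn injectively and counterclockwise around a polygon, its \emph{tile}.
Likewise the outer cycle, which turns only at the four nodes $z_i$, is drawn around a rectangle $B$.

The boundaries of the tiles together traverse each inner edge once in each direction.
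Hence, about any point not on the drawing, their winding numbers sum to that of the boundary of $B$.
In other words, such a point lies in exactly one tile if it is in $B$, and in none otherwise.
So the tiles have disjoint interiors and their union is $B$.

Let $p$ be a point of $H$, either a node or a point inside an edge.
The tiles of the inner faces incident to $p$ fit together around the image of $p$ and fill a neighborhood of it in $B$.
Therefore no other tile contains that image.
If $q\in H$ has the same image, then any inner face incident to $q$ is also incident to $p$.
Its boundary is drawn injectively, so $q=p$.

The drawing is thus a plane embedding of $H$ whose inner faces are the tiles.
The tiles $R(v)$ of the discs $D(v)$ are rectangles, and they meet exactly as the discs do.
The corners of $R(v)$ are the nodes with angle $1$ in $D(v)$, that is, the nodes on the edges leaving $v$.
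Hence all contacts are non-degenerate, $R(v_i)$ has the outer free corners $a_i,b_i$, and the induced orientation is the given one.
Since $a_0b_0$ points west, it is the top side of $R(v_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:induce} and forgetting the colors give maps
\[
\{\text{combinatorial arrangements}\}\longrightarrow
\{\text{corner-edge-labelings}\}\longrightarrow
\{\text{$4$-orientations}\}.
\]
The second map is injective by Lemma~\ref{lem:forget}, so it suffices to show that the composition is bijective.
It is surjective by Lemmas~\ref{lem:draw} and~\ref{lem:tile}.

For injectivity, take two arrangements that induce the same orientation, and let $H$ be its skeleton.
The rectangles of either arrangement can serve as the discs $D(v)$, and their actual angles are those in the table.
Placing each $z_i$ so that it completes $b_i,t_i,a_{i+1}$ to a rectangle gives a drawing of $H$.
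Every convex combination of the two drawings is again a drawing, and hence an arrangement of $G$ by Lemma~\ref{lem:tile}.
Its contact types depend only on the angles and directions in $H$.
So linear interpolation shows that the two arrangements are equivalent.

The grid size is given by Lemma~\ref{lem:draw}.
Building $H$, propagating the directions and sorting topologically all take $O(n)$ time.
\end{proof}

\section{Counting Edges in the Closure -- Proof of Theorem~\ref{thm:exist}}
\label{sec:exist}

We use Hakimi's criterion~\cite{Hak}, a form of Hall's theorem.
It says that a multigraph can be oriented with outdegree at most $\alpha(x)$ at each vertex $x$ if and only if every vertex set $X$ spans at most $\alpha(X)=\sum_{x\in X}\alpha(x)$ edges.
Bernardi and Fusy~\cite{BF} argue in the same way for $d$-angulations.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Theorem~\ref{thm:main} we need only find a $4$-orientation.
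Remove the half-edges from $\bar G$, and set $\alpha=2$ on the outer vertices and $\alpha=4$ elsewhere.
There remain $4|E|-4$ edges, and by Euler's formula this is also the sum of all values of $\alpha$.
So an orientation with outdegrees at most $\alpha$ has outdegrees exactly $\alpha$.

A face vertex in $X$ contributes $4$ to $\alpha(X)$.
It contributes at most four edges, unless it is a $5$-face with all its vertices in $X$.
Hence it suffices to show $2m+r\le\alpha(S)$ whenever $S\subseteq V$ induces a connected subgraph with $m$ edges that contains the boundaries of $r$ of the $5$-faces.
If $|S|\le2$, then $r=0$ and $2m\le2\le\alpha(S)$.
Otherwise all $m-|S|+2$ faces of this subgraph have length at least $4$, and $r$ of them are the given $5$-faces.
Thus $2m\ge4(m-|S|+2)+r$, that is, $2m+r\le4|S|-8\le\alpha(S)$.
\end{proof}

It is also stated in~\cite{KNU} that an arrangement can be found in linear time from $G$ alone.
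The count above does not give this bound, but it follows from Theorem~\ref{thm:main} and the known route through rectangular duals (compare~\cite{Buc}).
Kant and He~\cite{KH} show that for a triangulation of a $4$-gon without separating triangles one can compute in linear time a dissection of a rectangle into rectangles, no four sharing a point, with that contact graph.
This applies to $G$ together with its face vertices and loose edges.
Arrange the four outer rectangles as a pinwheel.
Each inner triangle $uvf$ then corresponds to a point that is a corner of exactly two of its three rectangles.
Direct the edge of the pair $uv$ in this triangle away from an end, say $u$, that has a corner there.
If $v$ has one too, which happens $k-4$ times for a $k$-face $f$, also direct $vf$ towards $f$.
Direct all other loose edges away from their faces, and the four outermost edges cyclically.
Inner rectangles have four such corners and outer rectangles have one, so with the half-edges this is a $4$-orientation.

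\section{Conclusions}

A $4$-orientation prescribes the angles of an arrangement, and the correspondence of Klawitter, N\"ollenburg and Ueckerdt follows from the fact that every cycle of the skeleton turns once.
The proof also describes all arrangements in a combinatorial class: they are the solutions of a linear system with one equation and one strict inequality per edge of the skeleton.
It does not address the squarability questions of~\cite{KNU}, which add equations linking the two coordinates.

\end{document}
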